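\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\dint{\textup{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bfseries Maximal intersection and proximity of processes of flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large can the $r$th intersection density of a stationary Poisson process of flats of codimension $k$ in $\RR^n$ be, if the intensity is given? For $k\ge2$, the answer has been known only when $k$ divides $n$. We determine the maximum for all $n$ and $r$ in every codimension $k\ge400$. With $m=\lfloor n/k\rfloor$, it is attained by $m$ mutually orthogonal normal spaces, unless $k$ divides $n+1$, in which case it is attained by $m+1$ normal spaces built from a regular simplex. The proof combines a second variation argument on the Grassmannian with an entropy inequality. We also find the maximal second intersection density in codimension two for all $n$, and the maximal intersection densities of complex flats in all dimensions and codimensions. Sharp bounds for the proximity follow by duality.
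\end{abstract}

\section{Introduction}

This paper is concerned with an extremal problem for random systems of affine subspaces (flats) in $\RR^n$. Let $X$ be a stationary Poisson process of $(n-k)$-flats with intensity $\gamma$, and let $2\le r\le n/k$. The intersections of $r$ flats of $X$ in general position form a new process, whose intensity $\gamma_{(r)}(X)$ is the {\it $r$th intersection density} of $X$. If $X$ consists instead of $k$-flats with $2k<n$, then its flats miss each other, and one counts the pairs at distance at most $\delta$ per unit volume. This gives the {\it proximity} $\pi(X,\delta)$, introduced by Schneider \cite{Schneider99}. Both quantities were studied in a general framework by Hug, Th\"ale and Weil \cite{HTW}. They depend on the directions of the flats only through the functionals
\[
I_r(\QQ):=\int\limits_{G(n,k)}\cdots\int\limits_{G(n,k)}[L_1,\ldots,L_r]\,\QQ(\dint L_1)\ldots\QQ(\dint L_r)\,,
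\]
where $\QQ$ is a probability measure on the Grassmannian $G(n,k)$ and $[L_1,\ldots,L_r]$ is the subspace determinant. To maximize them for fixed $\gamma$, one therefore has to find
\[
\Lambda_r(n,k):=\max_{\QQ}I_r(\QQ)\,.
\]

For $k=1$, the maximum is attained in the isotropic case. This goes back to Davidson \cite{Davidson} in the plane and to Janson and Kallenberg \cite{JK} and Thomas \cite{Thomas} in higher dimensions. In this case $I_r(\QQ)$ is a multiple of an intrinsic volume of an associated zonoid, so that the isoperimetric inequalities of convex geometry apply; see \cite[Section 4.6]{SW} and \cite[Remark 5.8]{HTW}. For $k\ge2$ there is no such reduction, and Mecke and Thomas \cite{MT} discovered that isotropy need not be optimal. The cases in which $k$ divides $n$ were settled by Mecke \cite{Mecke88,Mecke91} and Keutel \cite{Keutel}. There, the uniform distribution on $n/k$ mutually orthogonal subspaces is a maximizer. Accounts of the problem are given in \cite{Spodarev} and in the notes to \cite[Section 4.6]{SW}. To our knowledge, $\Lambda_r(n,k)$ has not been determined for any pair $(n,k)$ in which $k$ does not divide $n$.

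Our main result solves the problem in all sufficiently large codimensions. Put
\[
m:=\lfloor n/k\rfloor\qquad\text{and}\qquad\tau_r(x):=\prod_{i=1}^{r-1}\Big(1-\frac ix\Big)\,.
\]
We show in Theorem \ref{thm:main} that, for all $k\ge400$, $n\ge2k$ and $r\in\{2,\ldots,m\}$,
\begin{equation}\label{eq:main}
\Lambda_r(n,k)=\begin{cases}\tau_r(m)\,,&\text{if $k$ does not divide $n+1$},\\[1mm]
\sqrt{\tau_r(m)\,\tau_r(m+1)}\,,&\text{if $k$ divides $n+1$}.\end{cases}
\end{equation}
Thus, as $n$ increases from $mk$, the first $k-2$ additional dimensions are of no use at all. The next one produces a jump, and the new maximizer is built from a regular simplex.

The number $\tau_r(m)$ is the largest asymptotic density of $r$-cliques in graphs without $(m+1)$-cliques, by the theorems of Tur\'an and Zykov \cite{Zykov}. For distributions on coordinate subspaces, the bound $I_r\le\tau_r(m)$ is a special case of these theorems. For $r=2$, it also follows from the argument of Motzkin and Straus \cite{MS}, in which two non-adjacent vertices are merged. The difficulty with general subspaces is that $[L,M]$ can be very small without being zero, so that merging $L$ and $M$ causes a loss. Our main step is to show that such a pair makes the configuration unstable if $L$ and $M$ overlap in many directions. The unstable variation shifts mass from $M$ to $L$ and, at the same time, applies a linear map which preserves both subspaces and moves the others.

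The paper is organized as follows. Section \ref{sec:prelim} collects the notation and describes the two extremal distributions. In Section \ref{sec:sep} we carry out the second variation argument and deduce that, for $r=2$, it suffices to consider distributions with at most $m+1$ atoms. Section \ref{sec:int} contains the results on intersection densities. We first treat $r=2$, including the formula $\Lambda_2(n,2)=1-2/n$ for all $n\ge4$. We then pass to arbitrary $r$ by an entropy inequality, in the spirit of the entropic approach to Tur\'an problems of Chao and Yu \cite{CY}. For complex flats, a variant of Zykov's symmetrization gives the maximum without any restriction on the codimension. The consequences for the proximity are stated in Section \ref{sec:prox}. The appendix describes a configuration of five planes, due to Et-Taoui \cite{ET}, which is needed for $k=2$.

Formula \eqref{eq:main} fails for $k=1$ and for $k=2$, $n$ odd. We expect that it holds for all $k\ge3$, but for $3\le k<400$ we obtain only the bounds in Corollary \ref{cor:bounds}. The same is true for $k=2$, $n$ odd and $r\ge3$.

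\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.} We write $\langle\,\cdot\,,\,\cdot\,\rangle$ for the scalar product, $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\kappa_j$ for the volume of the $j$-dimensional unit ball. The orthogonal projection onto a linear subspace $V$ is $P_V$. If $Y$ is a symmetric operator, then $\tr\big((P_V-Y)^2\big)\ge0$, that is,
\begin{equation}\label{eq:rank}
\dim V\ge2\tr(P_VY)-\tr(Y^2)\,.
\end{equation}
Unless stated otherwise, $n\ge2k$, $m=\lfloor n/k\rfloor$ and $2\le r\le m$.

\paragraph{Grassmannians.} For linear subspaces $L_1,\ldots,L_r$, choose an orthonormal basis in each of them. Then $[L_1,\ldots,L_r]$ denotes the volume of the parallelepiped spanned by all these vectors. It is zero if they are linearly dependent. Omitting unit vectors from a system cannot decrease this volume, and hence
\begin{equation}\label{eq:mono}
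[L,M]\le[E,F]\qquad\text{if }E\subset L\text{ and }F\subset M\,.
\end{equation}
Let $L,M\in G(n,k)$ have principal angles $0\le\theta_1\le\ldots\le\theta_k\le\pi/2$. Then
\[
b:=[L,M]=\prod_{a=1}^k\sin\theta_a\,,\qquad T:=\tr(P_LP_M)=\sum_{a=1}^k\cos^2\theta_a\,.
\]
If $b>0$, there are orthonormal bases $x_1,\ldots,x_k$ of $L$ and $y_1,\ldots,y_k$ of $M$, and orthonormal vectors $d_1,\ldots,d_k\in M^\perp$, such that
\begin{equation}\label{eq:principal}
x_a=\cos\theta_a\,y_a+\sin\theta_a\,d_a\,,\qquad a=1,\ldots,k\,.
\end{equation}
For $k\ge2$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
T\le k\,(1-b^{2/k})\le k\,(1-b)\,.
\end{equation}
Moreover, $\cos^2\theta\le-2\log\sin\theta$ and $\log(1/b)\le(1-b)/\sqrt b$, so that
\begin{equation}\label{eq:log}
\sqrt b\;T\le2\,(1-b)\,.
\end{equation}
Suppose that $\QQ$ is concentrated on the $k$-dimensional subspaces of a space of dimension $d$. The operator $\int P_L\,\QQ(\dint L)$ has trace $k$ and rank at most $d$, and therefore
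\begin{equation}\label{eq:simplex}
\iint\tr(P_LP_M)\,\QQ(\dint L)\,\QQ(\dint M)\ge\frac{k^2}{d}\,,\qquad\text{and}\qquad I_2(\QQ)\le1-\frac kd\quad\text{if }k\ge2\,.
\end{equation}
The first inequality is the familiar simplex bound (compare \cite{CHS}), and the second follows from it by \eqref{eq:amgm}.

\paragraph{Processes of flats.} Let $X$ be a stationary Poisson process of $(n-k)$-flats with intensity $\gamma$, and let $\QQ$ be the distribution on $G(n,k)$ of the normal space of its typical flat. We call $\QQ$ the {\it normal distribution} of $X$. By \cite[Theorem 4.2]{HTW},
\begin{equation}\label{eq:gammar}
\gamma_{(r)}(X)=\frac{\gamma^r}{r!}\,I_r(\QQ)\,.
\end{equation}
If $2k<n$ and $X$ is a stationary Poisson process of $k$-flats with intensity $\gamma$ and directional distribution $\QQ$, then, by \cite[Theorem 5.4]{HTW},
\begin{equation}\label{eq:prox}
\pi(X,\delta)=\frac{\gamma^2}{2}\,\kappa_{n-2k}\,\delta^{n-2k}\,I_2(\QQ)\,.
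\end{equation}
Every probability measure $\QQ$ on $G(n,k)$ occurs in both formulae. They are proved in \cite{HTW} for all weakly stationary processes whose $r$th (respectively, second) factorial moment measure is the product of the intensity measures. All our upper bounds hold in this generality.

\paragraph{Two model distributions.} Let $\QQ_{\rm o}$ be the uniform distribution on $m$ mutually orthogonal elements of $G(n,k)$. Since $r$ independent draws from $m$ objects are distinct with probability $\tau_r(m)$,
\begin{equation}\label{eq:Qo}
I_r(\QQ_{\rm o})=\tau_r(m)\,.
\end{equation}
Now suppose that $k$ divides $n+1$, that is, $n=(m+1)k-1$. Choose an orthogonal decomposition $\RR^n=\RR^m\oplus U_0\oplus\ldots\oplus U_m$ with $\dim U_i=k-1$. Let $z_0,\ldots,z_m\in\RR^m$ be the vertices of a regular simplex inscribed in the unit sphere, and let $\QQ_{\rm s}$ be the uniform distribution on the subspaces $U_i\oplus\RR z_i$. Any $r$ of the vectors $z_i$ have Gram determinant
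\[
\Big(1+\frac1m\Big)^{r-1}\Big(1-\frac{r-1}m\Big)=\frac{\tau_r(m)}{\tau_r(m+1)}\,,
\]
and consequently
\begin{equation}\label{eq:Qs}
I_r(\QQ_{\rm s})=\sqrt{\tau_r(m)\,\tau_r(m+1)}\,.
\end{equation}

\paragraph{Weighted families.} The functional $I_r$ is weakly continuous. Hence its maximum exists, and it is enough to prove upper bounds for finitely supported measures. For $r=2$ it is convenient to drop the normalization. A {\it weighted family} consists of subspaces $L_1,\ldots,L_N\in G(n,k)$ and weights $u_1,\ldots,u_N\ge0$. We put
\[
b_{ij}:=[L_i,L_j]\,,\qquad c_{ij}:=1-b_{ij}\,,\qquad\Psi(u):=2\sum_iu_i-\sum_{i,j}u_iu_jc_{ij}\,,
\]
so that $b_{ii}=0$ and $c_{ii}=1$. If $\sum_iu_i\delta_{L_i}=t\,\QQ$ with a probability measure $\QQ$, then $\Psi(u)=2t-t^2(1-I_2(\QQ))$. The maximum over $t$ is
\begin{equation}\label{eq:mu}
\frac1{1-I_2(\QQ)}\,.
\end{equation}
Fix $N_0\ge m+1$. By compactness, $\Psi$ attains a maximum on the families with at most $N_0$ members. A maximizer with the smallest possible number of members is called an {\it extremal family}.

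\section{A separation result}\label{sec:sep}

Throughout this section, $k\ge400$ and $(L_i,u_i)_{i=1}^N$ is an extremal family. In particular, all $u_i$ are positive. We write $\mu:=\Psi(u)$ and
\[
P_i:=P_{L_i}\,,\qquad P_{ij}:=P_{L_i+L_j}\,,\qquad T_{ij}:=\tr(P_iP_j)\,,\qquad S:=\sum_iu_iP_i\,.
\]
Our aim is to show that distinct members of the family overlap only little, and then that $N\le m+1$.

Comparison with the model distributions gives
\begin{equation}\label{eq:mularge}
\mu\ge m\qquad\text{and}\qquad k\mu\ge n-k+2\,.
\end{equation}
Indeed, the first inequality follows from \eqref{eq:Qo} and \eqref{eq:mu}, and it implies the second unless $n=(m+1)k-1$. In that case \eqref{eq:Qs} yields $\mu\ge\frac12\big(m+1+\sqrt{m^2-1}\,\big)\ge m+\frac13$, which suffices.

We begin with the consequences of optimality with respect to the weights.

\begin{lemma}\label{lem:first}
\begin{itemize}
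\item[\rm(a)] We have $\sum_iu_i=\mu$ and, for every $i$,
\begin{equation}\label{eq:equil}
\sum_jc_{ij}u_j=1\,,\qquad\sum_jb_{ij}u_j=\mu-1\,.
\end{equation}
In particular, $u_i\le1$. For any other weights $v$ on the same subspaces,
\begin{equation}\label{eq:quad}
\Psi(v)=\mu-\sum_{i,j}c_{ij}(u_i-v_i)(u_j-v_j)\,.
\end{equation}
\item[\rm(b)] If $i\neq j$, then $b_{ij}>0$.
\item[\rm(c)] We have $\|S\|\le1+\sqrt2$ and, for every unit vector $x$,
\[
E(x):=\sum_{i,j}u_iu_jb_{ij}\,|\langle P_ix,P_jx\rangle|\le2+\sqrt2\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The first equation in \eqref{eq:equil} says that $\partial\Psi/\partial u_i=0$, and the rest of (a) follows from it. By \eqref{eq:quad}, moving all the weight of $L_j$ to $L_i$ changes $\Psi$ by $-2u_j^2b_{ij}$. Hence the minimality of $N$ implies (b).

For (c), we use $\tr S=k\mu$, $\sum_{i,j}u_iu_jc_{ij}=\mu$ and \eqref{eq:amgm} to get
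\[
0\le\tr\big((\mathrm{Id}-S)^2\big)=n-2k\mu+\sum_{i,j}u_iu_jT_{ij}\le n-k\mu-k\sum_{i,j}u_iu_j\big(b_{ij}^{2/k}-b_{ij}\big)\,.
\]
Here $n-k\mu\le k-2$ by \eqref{eq:mularge}. The convexity of $b\mapsto b^{2/k-1}$ shows that $b^{2/k}-b\ge(1-2/k)\,b\,(1-b)$ for $0\le b\le1$. Therefore
\[
\sum_{i,j}u_iu_jb_{ij}c_{ij}\le1\,.
\]
Let $\eta_{ij}$ be the cosine of the smallest principal angle of $L_i$ and $L_j$. Then $\eta_{ij}^2\le1-b_{ij}^2\le2c_{ij}$ and $|\langle P_ix,P_jx\rangle|\le\eta_{ij}\|P_ix\|\,\|P_jx\|$. By the Cauchy--Schwarz inequality,
\[
E(x)\le\Big(\sum_{i,j}u_iu_jb_{ij}^2\eta_{ij}^2\Big)^{1/2}\sum_iu_i\|P_ix\|^2\le\sqrt2\,\|S\|\,.
\]
Let $x$ be a unit eigenvector of $S$ for the eigenvalue $\|S\|$. Writing $1=c_{ij}+b_{ij}$ and using \eqref{eq:equil}, we obtain
\[
\|S\|^2=\sum_{i,j}u_iu_j\langle P_ix,P_jx\rangle\le\sum_{i,j}u_iu_jc_{ij}\,\frac{\|P_ix\|^2+\|P_jx\|^2}2+E(x)\le(1+\sqrt2)\,\|S\|\,.
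\]
This proves both bounds.
\end{proof}

The next lemma is the central step. It involves the operators
\[
R_q:=\sum_iu_ib_{qi}P_i\,,\qquad q=1,\ldots,N\,.
\]

\begin{lemma}\label{lem:second}
Let $p\ne q$, and let $\theta_a,x_a,y_a,d_a$ be as in \eqref{eq:principal} for $L=L_p$ and $M=L_q$. Then
\[
\langle d_a,R_qd_a\rangle^2\,\sin^2\theta_a\le44\,b_{pq}\,,\qquad a=1,\ldots,k\,.
\]
\end{lemma}

\begin{proof}
For the moment, let $x$ and $d$ be arbitrary unit vectors, and let $g_sz:=z+s\langle d,z\rangle x$ for small $s\in\RR$. Denote by $J_s(V)$ the factor by which $g_s$ multiplies volumes in a subspace $V$. With $x':=P_Vx$ and $d':=P_Vd$, the compression of $g_s^\top g_s$ to $V$ is
\[
(\mathrm{Id}+s\,d'x'^\top)(\mathrm{Id}+s\,x'd'^\top)+s^2(1-\|x'\|^2)\,d'd'^\top\,.
\]
Its determinant is $(1+s\langle d',x'\rangle)^2+s^2\|d'\|^2(1-\|x'\|^2)$. Hence
\begin{equation}\label{eq:J}
J_s(V)=1+s\langle d,P_Vx\rangle+\frac{s^2}2\,\|P_Vd\|^2\big(1-\|P_Vx\|^2\big)+O(s^3)\,.
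\end{equation}
For small $t$, put $v_p:=u_p+t$, $v_q:=u_q-t$ and $v_i:=u_i$ otherwise. Consider the family of subspaces $g_sL_i$ with weights $v_iJ_s(L_i)$. Since
\[
[g_sL_i,g_sL_j]\,J_s(L_i)\,J_s(L_j)=b_{ij}\,J_s(L_i+L_j)\,,
\]
its $\Psi$-value is $\psi(s,t)=2F_1-F_1^2+F_2$, where
\[
F_1:=\sum_iv_iJ_s(L_i)\,,\qquad F_2:=\sum_{i,j}v_iv_jb_{ij}J_s(L_i+L_j)\,.
\]
The smooth function $\psi$ has a local maximum at $(0,0)$. All derivatives below are taken at this point, where $F_1=\mu$ and $\partial_tF_1=0$.

\medskip
\textit{First derivative.} The equation $\partial_s\psi=0$ holds for all $x$ and $d$. Together with \eqref{eq:equil}, it gives
\begin{equation}\label{eq:firstorder}
\sum_{i,j}u_iu_jb_{ij}P_{ij}=2(\mu-1)S=\sum_{i,j}u_iu_jb_{ij}(P_i+P_j)\,.
\end{equation}

\textit{Second derivative in $s$.} Put
\[
\alpha_i:=\|P_id\|^2\,,\qquad\alpha_{ij}:=\|P_{ij}d\|^2\,,\qquad\alpha'_{ij}:=\alpha_{ij}-\alpha_i-\alpha_j\,,
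\]
and define $\beta_i,\beta_{ij},\beta'_{ij}$ in the same way with $x$ in place of $d$. By \eqref{eq:firstorder}, the sums $\sum u_iu_jb_{ij}\alpha'_{ij}$ and $\sum u_iu_jb_{ij}\beta'_{ij}$ vanish. Using this, \eqref{eq:equil} and \eqref{eq:J}, we find
\begin{align*}
-\partial_s^2\psi&=2(\partial_sF_1)^2+2(\mu-1)\,\partial_s^2F_1-\partial_s^2F_2\\
&=2\langle d,Sx\rangle^2+\sum_{i,j}u_iu_jb_{ij}\big(\alpha_{ij}\beta_{ij}-\alpha_i\beta_i-\alpha_j\beta_j\big)\,.
\end{align*}
The vector $z:=P_id+P_jd$ lies in $L_i+L_j$. Therefore $\alpha_{ij}\ge2\langle d,z\rangle-\|z\|^2$, which means that $\alpha'_{ij}\ge-2\langle P_id,P_jd\rangle$. The positive and negative parts of $\alpha'_{ij}$ have equal weighted sums, so
\[
\sum_{i,j}u_iu_jb_{ij}(\alpha'_{ij})_+\le2E(d)\,,\qquad\text{and likewise}\qquad\sum_{i,j}u_iu_jb_{ij}(\beta'_{ij})_+\le2E(x)\,.
\]
Since $0\le\beta_{ij}\le1$ and $0\le\alpha_i+\alpha_j\le2$,
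\begin{align*}
\alpha_{ij}\beta_{ij}-\alpha_i\beta_i-\alpha_j\beta_j&=\alpha_i\beta_j+\alpha_j\beta_i+\alpha'_{ij}\beta_{ij}+(\alpha_i+\alpha_j)\beta'_{ij}\\
&\le\alpha_i\beta_j+\alpha_j\beta_i+(\alpha'_{ij})_++2(\beta'_{ij})_+\,.
\end{align*}
Lemma \ref{lem:first} (c) now shows that
\begin{equation}\label{eq:ss}
-\partial_s^2\psi\le4\|S\|^2+2E(d)+4E(x)\le24+14\sqrt2<44\,.
\end{equation}

\textit{Mixed derivative.} Choose $x=x_a$ and $d=d_a$, and write $\theta=\theta_a$. By \eqref{eq:principal},
\[
\langle d,P_Vx\rangle=\sin\theta\quad\text{if }V\supset L_p\,,\qquad\langle d,P_Vx\rangle=\|P_Vd\|^2\sin\theta\quad\text{if }V\supset L_q\,.
\]
As $P_qd=0$, it follows that $\partial_s\partial_tF_1=\sin\theta$. Moreover, \eqref{eq:equil} gives
\[
\partial_s\partial_tF_2=2(\mu-1-\varrho)\sin\theta\,,\qquad\text{where}\quad\varrho:=\sum_iu_ib_{qi}\|P_{qi}d\|^2\ge\langle d,R_qd\rangle\,.
\]
Consequently,
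\[
\partial_s\partial_t\psi=-2(\mu-1)\,\partial_s\partial_tF_1+\partial_s\partial_tF_2=-2\varrho\sin\theta\,.
\]
Finally, $\partial_t^2\psi=-4b_{pq}$ by \eqref{eq:quad}. The Hessian of $\psi$ is negative semidefinite, so \eqref{eq:ss} implies that $4\varrho^2\sin^2\theta\le44\cdot4b_{pq}$.
\end{proof}

To apply Lemma \ref{lem:second}, we need to know that $R_q$ cannot be negligible on a large subspace of $L_q^\perp$. This is where the second inequality in \eqref{eq:mularge} is used in its exact form.

\begin{lemma}\label{lem:mass}
If $W\subset L_q^\perp$ is a subspace of dimension $k-1$, then $\tr(P_WR_q)\ge\frac12-\frac2k$.
\end{lemma}

\begin{proof}
Put $v_i:=u_ib_{qi}$ and $Y:=P_q+R_q$. By \eqref{eq:amgm},
\[
2\tr Y-\tr(Y^2)\ge k+k\Psi(v)-2\sum_iv_iT_{qi}\,.
\]
Since $u_i-v_i=u_ic_{qi}$, we deduce from \eqref{eq:quad}, the inequality $2c_{qi}c_{qj}\le c_{qi}^2+c_{qj}^2$ and \eqref{eq:equil} that
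\[
\mu-\Psi(v)=\sum_{i,j}u_iu_jc_{ij}c_{qi}c_{qj}\le\sum_iu_ic_{qi}^2=1-\sum_iu_ib_{qi}c_{qi}\,.
\]
Together with \eqref{eq:log}, this gives
\[
2\tr Y-\tr(Y^2)\ge k\mu+\sum_iu_ic_{qi}\big(kb_{qi}-4\sqrt{b_{qi}}\,\big)\ge k\mu-\frac4k\,.
\]
On the other hand, \eqref{eq:rank} with $V=W^\perp$ and $P_WP_q=0$ show that
\[
2\tr Y-\tr(Y^2)\le n-k+1+2\tr(P_WR_q)\,.
\]
The assertion follows from \eqref{eq:mularge}.
\end{proof}

We can now improve \eqref{eq:amgm} by a factor of ten for distinct members of the family.

\begin{proposition}\label{prop:sep}
If $p\neq q$, then $T_{pq}\le\frac k{10}\,c_{pq}$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lem:second} and put $\tilde b:=\prod_{a\ge3}\sin\theta_a$, so that $b_{pq}\le\tilde b\,\sin^2\theta_2$. For $a\ge2$, that lemma gives $\langle d_a,R_qd_a\rangle^2\le44\,\tilde b$. Apply Lemma \ref{lem:mass} to the span of $d_2,\ldots,d_k$. It yields $0.495\le k\,(44\,\tilde b)^{1/2}$, and hence $\tilde b\ge1/(200k^2)$. Therefore
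\[
T_{pq}\le2+2\log(1/\tilde b)\le2+2\log(200k^2)\le0.093\,k\,.
\]
The last inequality holds for $k=400$, where the logarithmic expression is less than $37$, and thus for all $k\ge400$. This proves the assertion if $b_{pq}\le1/400$. If $b_{pq}>1/400$, then \eqref{eq:log} gives $T_{pq}\le40\,c_{pq}\le\frac k{10}\,c_{pq}$.
\end{proof}

The main result of this section follows by a dimension count.

\begin{theorem}\label{thm:support}
If $k\ge400$, then every extremal family has at most $m+1$ members.
\end{theorem}

\begin{proof}
Suppose that $N\ge m+2$, and arrange that $u_1\ge\ldots\ge u_N$. Put $t:=u_{N-1}$ and
\[
a:=u_{N-1}+u_N\le2t\,,\qquad A:=\sum_{i\le N-2}u_i\,,\qquad B:=\sum_{i\le N-2}u_i(1-u_i)\,.
\]
Then $A=\mu-a\ge m-a$ and $B\ge t\,(N-2-A)\ge t\,(m-A)$. We raise the two smallest weights to one, that is, we put $w_i:=u_i$ for $i\le N-2$ and $w_{N-1}:=w_N:=1$. By \eqref{eq:equil}, $\sum_{j\neq i}c_{ij}u_j=1-u_i$ for every $i$, and so
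\[
\sum_{i\ne j}w_iw_jc_{ij}\le B+2(2-a)+2\,.
\]
Apply \eqref{eq:rank} with $V=\RR^n$ and $Y=\sum_iw_iP_i$, and use Proposition \ref{prop:sep}. This gives
\begin{align*}
\frac nk&\ge\sum_iw_i(2-w_i)-\frac1{10}\sum_{i\ne j}w_iw_jc_{ij}\\
&\ge1.4+A+0.9\,B+0.2\,a\\
&\ge1.4+A+0.9\,t\,(m-A)+0.2\,a\,.
\end{align*}
The last expression is increasing in $A$, because $t\le1$. Replacing $A$ by $m-a$, we obtain
\[
\frac nk\ge m+1.4-a\,(0.8-0.9\,t)\,.
\]
Since $0\le a\le2t$, the subtracted term is at most $\max_t2t\,(0.8-0.9\,t)=16/45<0.4$. Thus $n/k>m+1$, which contradicts the definition of $m$.
\end{proof}

\section{Intersection}\label{sec:int}

In this section we determine the maximal intersection densities. By \eqref{eq:gammar}, this amounts to computing $\Lambda_r(n,k)$.

\subsection{Intersections of order two}

For distributions with at most $m+1$ atoms, a linear dependence between the atoms reduces the problem to planes or lines.

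\begin{lemma}\label{lem:few}
Let $k\ge2$ and $\QQ=\sum_{i=0}^mw_i\delta_{L_i}$. If $k$ does not divide $n+1$, then $I_2(\QQ)\le1-1/m$. If $k$ divides $n+1$, then $I_2(\QQ)\le\sqrt{(m-1)/(m+1)}$.
\end{lemma}

\begin{proof}
The kernel of the addition map $L_0\times\ldots\times L_m\to\RR^n$ has dimension at least $(m+1)k-n$. In the first case, it contains a two-dimensional subspace $K$. Choose planes $E_i\subset L_i$ containing the $i$th components of all elements of $K$. Then $E_0+\ldots+E_m$ has dimension at most $2(m+1)-2=2m$. By \eqref{eq:mono} and \eqref{eq:simplex},
\[
I_2(\QQ)\le\sum_{i,j}w_iw_j[E_i,E_j]\le1-\frac2{2m}\,.
\]
In the second case, the same argument gives lines $E_i\subset L_i$ which span a space of dimension at most $m$. For lines, $[E_i,E_j]^2=1-\tr(P_{E_i}P_{E_j})$. Hence \eqref{eq:mono}, the Cauchy--Schwarz inequality and \eqref{eq:simplex} yield
\[
I_2(\QQ)^2\le\Big(\sum_{i\ne j}w_iw_j\Big)\Big(\sum_{i,j}w_iw_j[E_i,E_j]^2\Big)\le\frac m{m+1}\cdot\frac{m-1}m\,.\qedhere
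\]
\end{proof}

\begin{theorem}\label{thm:two}
\begin{itemize}
\item[\rm(a)] If $k\ge400$ and $n\ge2k$, then
\[
\Lambda_2(n,k)=\begin{cases}\dfrac{m-1}{m}\,,&\text{if $k$ does not divide $n+1$},\\[3mm]
\sqrt{\dfrac{m-1}{m+1}}\,,&\text{if $k$ divides $n+1$}.\end{cases}
\]
\item[\rm(b)] For all $n\ge4$, we have $\Lambda_2(n,2)=1-2/n$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Fix $N_0\ge m+1$. By \eqref{eq:mu} and Theorem \ref{thm:support}, the maximum of $I_2$ over the distributions with at most $N_0$ atoms is attained by one with at most $m+1$ atoms. It is therefore bounded as in Lemma \ref{lem:few}. Since $N_0$ is arbitrary, the same bound holds for all $\QQ$. It is attained by $\QQ_{\rm o}$ or $\QQ_{\rm s}$, respectively.

(b) The upper bound is \eqref{eq:simplex}, and for even $n$ it is attained by $\QQ_{\rm o}$. Let $n$ be odd, and write $\RR^n=\RR^5\oplus\RR^{n-5}$. By Proposition \ref{prop:five}, there are five planes in $\RR^5$ any two of which have subspace determinant $3/4$. Give each of them mass $1/n$. Split $\RR^{n-5}$ into mutually orthogonal planes, and give each of these mass $2/n$. The resulting distribution satisfies
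\[
1-I_2(\QQ)=\frac{5+20\cdot\frac14}{n^2}+\frac{n-5}2\cdot\frac4{n^2}=\frac2n\,.\qedhere
\]
\end{proof}

\begin{remark}\rm
For odd $n=2m+1$, the value $(2m-1)/(2m+1)$ in (b) is strictly larger than $\sqrt{(m-1)/(m+1)}$. Hence (a) does not extend to $k=2$.
\end{remark}

\subsection{Intersections of higher order}

The following inequality reduces all orders to the order two. The idea of expressing a weighted clique count by the entropy of a random clique is taken from \cite{CY}. Here the neighbourhood of a clique is replaced by an orthogonal complement.

\begin{proposition}\label{prop:entropy}
For all $k\ge1$ and $2\le r\le m$,
\[
\Lambda_r(n,k)\le\prod_{i=1}^{r-1}\prod_{s=0}^{i-1}\Lambda_2(n-sk,k)\,.
\]
\end{proposition}

\begin{proof}
Let $\QQ=\sum_iw_i\delta_{L_i}$ be finitely supported with $I_r(\QQ)>0$. Let $(Z_1,\ldots,Z_r)$ be random indices which take the value $(i_1,\ldots,i_r)$ with probability
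\[
w_{i_1}\cdots w_{i_r}\,[L_{i_1},\ldots,L_{i_r}]\,/\,I_r(\QQ)\,.
\]
They are exchangeable, and the corresponding subspaces are almost surely linearly independent. With $H$ denoting the Shannon entropy, put $h_0:=0$ and
\[
h_s:=H(Z_1,\ldots,Z_s)+\EE\log[L_{Z_1},\ldots,L_{Z_s}]\,,\qquad s=1,\ldots,r\,.
\]
Then $h_1=H(Z_1)$. The definition of the law of $(Z_1,\ldots,Z_r)$ and Gibbs' inequality give
\begin{equation}\label{eq:gibbs}
\log I_r(\QQ)=h_r+r\,\EE\log w_{Z_1}\le h_r-rh_1=\sum_{i=1}^{r-1}\sum_{s=0}^{i-1}(h_{s+2}-2h_{s+1}+h_s)\,.
\end{equation}
Fix $s\in\{0,\ldots,r-2\}$ and condition on $Z_1,\ldots,Z_s$. Write $\mathbf L$ for the tuple $L_{Z_1},\ldots,L_{Z_s}$, with $[\mathbf L]:=1$ if $s=0$. Let $\bar L_i$ be the projection of $L_i$ onto $(L_{Z_1}+\ldots+L_{Z_s})^\perp$, a space of dimension $n-sk$. Let $p(i,j)$ be the conditional law of $(Z_{s+1},Z_{s+2})$, and let $p(i)$ be its common marginal. If $p(i),p(j)>0$, then $\bar L_i$ and $\bar L_j$ have dimension $k$. Computing volumes as base times height, we get
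\[
[\mathbf L,L_i,L_j]\,[\mathbf L]=[\mathbf L,L_i]\,[\mathbf L,L_j]\,[\bar L_i,\bar L_j]\,.
\]
By this identity, exchangeability and the chain rule for the entropy,
\[
h_{s+2}-2h_{s+1}+h_s=\EE\sum_{i,j:\,p(i,j)>0}p(i,j)\log\frac{p(i)\,p(j)\,[\bar L_i,\bar L_j]}{p(i,j)}\,.
\]
By Jensen's inequality, the sum is at most
\[
\log\sum_{i,j}p(i)\,p(j)\,[\bar L_i,\bar L_j]\le\log\Lambda_2(n-sk,k)\,.
\]
Inserting this into \eqref{eq:gibbs} completes the proof.
\end{proof}

Nothing is lost when Proposition \ref{prop:entropy} is combined with Theorem \ref{thm:two} (a). This gives our main result.

\begin{theorem}\label{thm:main}
Let $k\ge400$, $n\ge2k$, $m=\lfloor n/k\rfloor$ and $2\le r\le m$. Let $X$ be a stationary Poisson process of $(n-k)$-flats in $\RR^n$ with intensity $\gamma$.
\begin{itemize}
\item[\rm(a)] If $k$ does not divide $n+1$, then
\[
\gamma_{(r)}(X)\le\binom mr\frac{\gamma^r}{m^r}\,,
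\]
with equality if the normal distribution of $X$ is $\QQ_{\rm o}$.
\item[\rm(b)] If $k$ divides $n+1$, then
\[
\gamma_{(r)}(X)\le\sqrt{\binom mr\binom{m+1}r}\;\frac{\gamma^r}{(m(m+1))^{r/2}}\,,
\]
with equality if the normal distribution of $X$ is $\QQ_{\rm s}$.
\end{itemize}
Equivalently, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Replacing $n$ by $n-sk$, where $0\le s\le r-2$, replaces $m$ by $m-s\ge2$ and does not change the residue of $n$ modulo $k$. By Theorem \ref{thm:two} (a), the inner product in Proposition \ref{prop:entropy} equals
\[
\prod_{s=0}^{i-1}\frac{m-s-1}{m-s}=1-\frac im
\]
in case (a), and
\[
\prod_{s=0}^{i-1}\sqrt{\frac{m-s-1}{m-s+1}}=\sqrt{\Big(1-\frac im\Big)\Big(1-\frac i{m+1}\Big)}
\]
in case (b). The product over $i$ is the right-hand side of \eqref{eq:main}, and this value is attained by \eqref{eq:Qo} and \eqref{eq:Qs}. It remains to use \eqref{eq:gammar} and $\tau_r(m)=r!\binom mr m^{-r}$.
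\end{proof}

\begin{remark}\rm
We do not classify all maximizers, and in case (a) there can be many. Suppose that $k$ does not divide $n$. Then the last of the $m$ orthogonal subspaces may be replaced by an arbitrary random $k$-dimensional subspace of the orthogonal complement of the other $m-1$. This complement has dimension less than $2k$, so $I_r$ is unchanged.
\end{remark}

For the remaining codimensions, we can use \eqref{eq:simplex} in place of Theorem \ref{thm:two} (a). The inner product in Proposition \ref{prop:entropy} is then at most $1-ik/n$. This leads to the following bounds, which contain the maxima found by Mecke and Keutel as the case $m=n/k$.

\begin{corollary}\label{cor:bounds}
For all $k\ge2$ and $2\le r\le m$, we have $\tau_r(m)\le\Lambda_r(n,k)\le\tau_r(n/k)$.
\end{corollary}

\subsection{Complex flats}

Let $n$ and $k$ be even, and identify $\RR^n$ with $\CC^{n/2}$. We call a distribution on $G(n,k)$ {\it complex} if it is concentrated on complex subspaces. Subspace determinants are still taken in the real sense. In this class, the volume factors in the proof of Lemma \ref{lem:second} can be replaced by affine functions of the parameter. This allows a symmetrization in the manner of Zykov \cite{Zykov}, and no lower bound for $k$ is needed.

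\begin{theorem}\label{thm:complex}
Let $k\ge2$ and $n\ge2k$ be even, and let $2\le r\le m$. The maximum of $I_r$ over all complex distributions on $G(n,k)$ is $\tau_r(m)$. Hence every stationary Poisson process of complex flats of real codimension $k$ with intensity $\gamma$ satisfies the sharp inequality $\gamma_{(r)}\le\binom mr(\gamma/m)^r$.
\end{theorem}

\begin{proof}
The value is attained by a complex choice of $\QQ_{\rm o}$. The proof of Proposition \ref{prop:entropy} stays within the class of complex distributions. It therefore suffices to show that $I_2(\QQ)\le1-1/m$ for every finitely supported complex $\QQ$. We use induction on $m\ge1$. If $m=1$, any two elements of $G(n,k)$ have a non-trivial intersection, and $I_2=0$.

Let $m\ge2$. Let $\QQ=\sum_{i=0}^Nw_i\delta_{L_i}$, with $w_0>0$, maximize $I_2$ among the complex distributions with at most a given number of atoms. Fix a unit vector $e\in L_0$. For $z\ge0$, let $g_z$ multiply the complex line $\CC e$ by $\sqrt z$ and fix its orthogonal complement. In a complex subspace $V$, this map multiplies real volumes by
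\[
J_z(V)=1+(z-1)\|P_Ve\|^2\,.
\]
Define $\QQ_z$ by giving mass $w_iJ_z(L_i)$ to $g_zL_i$ for $i\ge1$, and the remaining mass
\[
w_0(z):=1-\sum_{i\ge1}w_iJ_z(L_i)
\]
to $L_0$. Atoms of mass zero are omitted. For some $\varepsilon>0$, this is a complex distribution for all $z\in[0,1+\varepsilon]$. Since $g_zx-x\in L_0$ for all $x$, we have $[L_0,g_zL_i]\,J_z(L_i)=[L_0,L_i]$. Consequently,
\[
I_2(\QQ_z)=2w_0(z)\sum_{i\ge1}w_i[L_0,L_i]+\sum_{i,j\ge1}w_iw_j[L_i,L_j]\,J_z(L_i+L_j)\,.
\]
This is an affine function of $z$ with a maximum at the interior point $z=1$, so it is constant. Thus $\QQ_0$ is again a maximizer. It gives mass at least $w_0$ to $L_0$, and its other atoms are orthogonal to $\CC e$.

We repeat this step for all vectors of a unitary basis of $L_0$. Later steps preserve the orthogonality obtained earlier. The result is a maximizer which gives some mass $w$ to $L_0$ and has all its other atoms in $L_0^\perp$. By the induction hypothesis, applied in $L_0^\perp$,
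\[
I_2(\QQ)\le2w(1-w)+(1-w)^2\Big(1-\frac1{m-1}\Big)=1-w^2-\frac{(1-w)^2}{m-1}\le1-\frac1m\,.\qedhere
\]
\end{proof}

\begin{remark}\rm
Complexification of real subspaces squares their subspace determinant. Theorem \ref{thm:complex} therefore also shows that, for every $k\ge1$ and all independent, identically distributed random subspaces $L_1,\ldots,L_r\in G(n,k)$,
\[
\EE\,[L_1,\ldots,L_r]^2\le\tau_r(m)\,.
\]
Equality holds for $\QQ_{\rm o}$.
\end{remark}

\section{Proximity}\label{sec:prox}

For line processes, the proximity is maximal in the isotropic case \cite{Schneider99}, \cite[Remark 5.8]{HTW}. Combining \eqref{eq:prox} with Theorems \ref{thm:two} and \ref{thm:complex}, we obtain the following counterpart for flats of higher dimension.

\begin{theorem}
Let $2k<n$, $m=\lfloor n/k\rfloor$ and $\delta>0$. Among the stationary Poisson processes of $k$-flats in $\RR^n$ with intensity $\gamma$, the maximal proximity is
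\[
\frac{\gamma^2}2\,\kappa_{n-2k}\,\delta^{n-2k}\,\lambda\,,
\]
where
\begin{itemize}
\item[\rm(a)] $\lambda=1-2/n$, if $k=2$;
\item[\rm(b)] $\lambda=1-1/m$, if $k\ge400$ and $k$ does not divide $n+1$;
\item[\rm(c)] $\lambda=\sqrt{(m-1)/(m+1)}$, if $k\ge400$ and $k$ divides $n+1$.
\end{itemize}
If $k$ and $n$ are even and only complex flats are admitted, then the maximum is given by $\lambda=1-1/m$ for every $k$.
\end{theorem}

\begin{remark}\rm
The first case not covered by the divisibility condition is $n=5$, $k=2$. Here the maximal proximity of a process of planes is $\frac35\gamma^2\delta$, and the maximal second intersection density of a process of $3$-flats is $\frac3{10}\gamma^2$. Both are attained with five equally likely directions. By \cite[(2.1)]{HTW}, the isotropic values are $\frac12\gamma^2\delta$ and $\frac14\gamma^2$.
\end{remark}

\appendix
\section{Appendix}

The following configuration is the smallest member of a family of equi-isoclinic planes constructed by Et-Taoui \cite{ET}. We include a short verification.

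\begin{proposition}\label{prop:five}
There are planes $L_1,\ldots,L_5\in G(5,2)$ with $[L_i,L_j]=3/4$ for all $i\ne j$.
\end{proposition}

\begin{proof}
Let $A_1$ and $A_2$ be the adjacency matrices of the $5$-cycle and of its complement. Then
\[
A_1^2=2\,\mathrm{Id}+A_2\,,\qquad A_2^2=2\,\mathrm{Id}+A_1\,,\qquad A_1A_2=A_2A_1=A_1+A_2\,.
\]
The reflections
\[
\rho_1:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\rho_2:=\frac12\begin{pmatrix}-1&\sqrt3\\\sqrt3&1\end{pmatrix}
\]
satisfy $\rho_1\rho_2+\rho_2\rho_1=-\mathrm{Id}$. Hence the symmetric $10\times10$ matrix $D:=A_1\otimes\rho_1+A_2\otimes\rho_2$ satisfies $D^2=4\,\mathrm{Id}$ and $\tr D=0$. It follows that $\mathrm{Id}+\frac12D$ is positive semidefinite of rank five, so it is the Gram matrix of ten vectors in $\RR^5$. Its diagonal $2\times2$ blocks are identity matrices, and thus the vectors form orthonormal bases of five planes. Each off-diagonal block is one half of an orthogonal matrix. Therefore both principal angles of any two of the planes are equal to $\pi/3$, and $[L_i,L_j]=\sin^2(\pi/3)=3/4$.
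\end{proof}

\end{document}
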